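\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\Sch}{\mathcal S}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\title[The quadratic term in the backscattering transformation]
{A short proof of the weighted estimates for the quadratic term in the backscattering transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belti\c t\u a and Melin showed that the bilinear operator $B_2$, which describes the
second order term of the backscattering transformation in odd dimensions, gains decay and
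smoothness in weighted Sobolev spaces. We give a short proof of their theorem for its full
range of exponents. Both gains come from an average over the rotation group, which is
estimated by one application of Cauchy's inequality in phase space.
\end{abstract}

\maketitle

\section{Introduction and formulation of the main result}

Let $n\ge3$ be odd and put $m=(n-3)/2$. Melin \cite{M} introduced the backscattering transform
of a potential in $\RR^n$ and computed its term of second order. By Corollary~10.7 of \cite{M},
that term corresponds to the bilinear operator
\begin{equation}\label{B2}
B_2(f,g)(x)=\iint E(y,z)\,f\Big(x+\frac{y+z}2\Big)\,g\Big(x-\frac{y-z}2\Big)\dd y\dd z,
\end{equation}
where $f,g\in C_0^\infty(\RR^n)$ and
$E(y,z)=4^{-1}(\ii\pi)^{1-n}\delta^{(n-2)}(|y|^2-|z|^2)$. We write the action of a
distribution as an integral. The tempered distribution $E$ is homogeneous of degree $2-2n$
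and supported where $|y|=|z|$. It is the only fundamental solution of $\Delta_y-\Delta_z$ that
is rotation invariant in each variable and changes sign when $y$ and $z$ are interchanged
\cite[Corollary~10.2]{M}.

Decay and smoothness will be measured in the spaces $H_{(a,b)}(\RR^d)$, $a,b\in\RR$, of
tempered distributions for which
$$
\norm u_{(a,b)}=\norm{\jp x^a\jp D^bu}
$$
is finite. Here $\jp x=(1+|x|^2)^{1/2}$, $D=-\ii\partial$, and $\norm\cdot$ is the $L^2$ norm.
Our purpose is to give a simple proof of the following theorem of Belti\c t\u a and Melin
\cite[Theorem~1.1]{BM}.

\begin{theorem}\label{main}
Let the real numbers $a',b',a'',b'',a,b$ satisfy
\begin{equation}\label{cond}
\begin{gathered}
0<a<m+1/2+\min(a',a''),\qquad a\le a'+a''-1/2,\\
0\le b<1+\min(b',b''),\qquad b+m\le b'+b'',\\
a+b<1/2+\min(a',a'')+\min(b',b'').
\end{gathered}
\end{equation}
Then $B_2$ extends to a continuous bilinear operator
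$$
H_{(a',b')}(\RR^n)\times H_{(a'',b'')}(\RR^n)\to H_{(a,b)}(\RR^n).
$$
\end{theorem}

The only earlier proof known to us is that of \cite{BM}. It treats decay and smoothness
separately and joins the results by a bilinear interpolation theorem. It also needs weighted
bounds for $\cos(t|D|)$, an explicit formula for the wave kernel, Hardy's inequality, and a
dyadic decomposition of both $f$ and $g$. None of these is used below. Related Sobolev
estimates, without the gain of decay, are found in \cite{BMloc} for compactly supported
potentials, and in the work of Mero\~no \cite{Me1,Me2} on the double dispersion operator.

We shall factor $B_2$ through functions of $X=(x,y)\in\RR^{2n}$. For $F\in\Sch(\RR^{2n})$ set
$$
LF(x)=\iint E(y,z)F(x-z,y)\dd y\dd z,\qquad
PF(x,y)=\int F(x,\rho y)\dd\rho,
$$
where $\dd\rho$ is the normalized Haar measure on $SO(n)$. Let $k_t$ be the convolution kernel
of $\sin(t|D|)/|D|$ in $\RR^n$. By Huygens' principle it is supported in the sphere of radius
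$t$ when $t\ge0$.

\begin{lemma}\label{factor}
{\rm(i)} If $f,g\in C_0^\infty(\RR^n)$ and $F(x,y)=f(x+y)g(x-y)$, then
\begin{equation}\label{LP}
B_2(f,g)=4LPF.
\end{equation}

{\rm(ii)} If $F\in\Sch(\RR^{2n})$ vanishes for $|y|>R$, then
\begin{equation}\label{wave}
LF=-\int_0^R\cos(t|D|)A_tF\dd t,\qquad\text{where }\ A_tF(x)=\int k_t(y)F(x,y)\dd y.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $(y,z)$ by $(2y,-2z)$ in \eqref{B2} gives $B_2(f,g)=4LF$. Since $E$ is rotation
invariant in $y$, we have $L=LP$, and (i) follows.

For (ii) we use the identity
\begin{equation}\label{E}
E=-\int_0^\infty k_t\otimes\dot k_t\dd t
\end{equation}
from \cite[Theorem~10.4]{M}, where the dot stands for $\partial_t$. It can be checked as
follows. On any compact set the integrand vanishes for large $t$, and it is rotation invariant
in each variable. We have $k_0=0$, $\dot k_0=\delta$, and
$$
k_t\otimes\dot k_t+\dot k_t\otimes k_t=\partial_t(k_t\otimes k_t),\qquad
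(\Delta_y-\Delta_z)(k_t\otimes\dot k_t)
=\partial_t(\dot k_t\otimes\dot k_t-k_t\otimes\ddot k_t).
$$
Hence the right-hand side of \eqref{E} is an antisymmetric fundamental solution, and it must be
$E$. The function $(y,z)\mapsto F(x-z,y)$ has a support that meets the cone $|y|=|z|$ in a
compact set. We may therefore apply \eqref{E} to it, and this gives \eqref{wave}.
\end{proof}

The two factors in \eqref{LP} play different roles. The linear operator $L$ loses half a power
of $\jp X$ and $m$ derivatives. All the gain is due to $P$. Indeed, $\jp{x+y}$ and $\jp{x-y}$
are both comparable to $\jp X$ unless $x$ and $y$ are almost parallel, and only few rotations
make $\rho y$ almost parallel to $x$. The same is true of the frequencies. In Section~2 we
recall a description of $H_{(a,b)}$ that lets us use this observation for positions and
frequencies at once. The estimates for $L$ and $P$ are proved in Section~3.

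We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the dimension and the fixed
parameters, and $A\simeq B$ if $A\lesssim B\lesssim A$.

\section{A phase space description of the weighted Sobolev spaces}

The dimension $d\ge1$ is arbitrary in this section. We need two textbook facts. The first is
Peetre's inequality $\jp{x+z}^a\lesssim\jp x^a\jp z^{|a|}$. The second is that multiplication
by a function $p$ which is bounded together with all its derivatives is continuous in the
Sobolev space of any real order $a$ (see for example \cite[Theorem~18.1.13]{H}). After a
Fourier transformation this reads
\begin{equation}\label{mult}
\norm{p(D)u}_{(a,0)}\le C\norm u_{(a,0)},
\end{equation}
where $C$ depends only on $a$, $d$ and the bounds for $p$ and its derivatives.

For $\lambda>0$ let $\phi_\lambda$ be the Gaussian whose Fourier transform is
$\ee^{-\lambda|\xi|^2}$, and define the short-time Fourier transform of $u\in\Sch(\RR^d)$ by
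\begin{equation}\label{V}
V_\lambda u(x,\xi)=\big(\ee^{-\lambda|D-\xi|^2}u\big)(x)
=\int\ee^{\ii z\cdot\xi}\phi_\lambda(z)u(x-z)\dd z.
\end{equation}
The next lemma is well known in the theory of Feichtinger's modulation spaces; compare
\cite[Section~11.3]{G}. Its proof takes only a few lines.

\begin{lemma}\label{phase}
Let $a,b\in\RR$ and $\lambda>0$. Then
$$
\iint\jp x^{2a}\jp\xi^{2b}|V_\lambda u(x,\xi)|^2\dd x\dd\xi\simeq\norm u_{(a,b)}^2,
\qquad u\in\Sch(\RR^d).
$$
\end{lemma}

\begin{proof}
When $b=0$, Parseval's formula in $\xi$ shows that the left-hand side equals
$$
(2\pi)^d\iint\jp{x+z}^{2a}\phi_\lambda(z)^2|u(x)|^2\dd z\dd x,
$$
which is comparable to $\norm u_{(a,0)}^2$ by Peetre's inequality.

For general $b$ put $v=\jp D^bu$ and
$p_\xi^\pm(\zeta)=(\jp\xi/\jp\zeta)^{\pm b}\,\ee^{-\lambda|\zeta-\xi|^2/2}$.
Peetre's inequality shows that $p_\xi^\pm$ and each of its derivatives in $\zeta$ are bounded
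uniformly in $\xi$. Since
$$
\jp\xi^bV_\lambda u(\cdot,\xi)=p^+_\xi(D)V_{\lambda/2}v(\cdot,\xi),\qquad
V_{3\lambda/2}v(\cdot,\xi)=p^-_\xi(D)\jp\xi^bV_\lambda u(\cdot,\xi),
$$
we obtain from \eqref{mult} that
$$
\norm{V_{3\lambda/2}v(\cdot,\xi)}_{(a,0)}
\lesssim\jp\xi^b\norm{V_\lambda u(\cdot,\xi)}_{(a,0)}
\lesssim\norm{V_{\lambda/2}v(\cdot,\xi)}_{(a,0)}.
$$
Square these inequalities and integrate in $\xi$. By the case $b=0$, both outer terms become
comparable to $\norm v_{(a,0)}^2=\norm u_{(a,b)}^2$.
\end{proof}

\section{Proof of the main result}

We denote by $\Xi=(\xi,\eta)$ the variable dual to $X=(x,y)$, and we begin with a local
estimate for $L$. The Fourier computation in its proof is a linear version of
\cite[Lemma~3.3]{BM}, and the same dependence on $R$ appears in \cite{BMloc}.

\begin{lemma}\label{local}
If $F\in C_0^\infty(\RR^{2n})$ is supported where $|X|\le R$, then $LF$ is supported where
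$|x|\le2R$, and
$$
\norm{LF}^2\lesssim R\sum_{|\nu|=m}\norm{D_y^\nu F}^2
$$
with a constant independent of $R$.
\end{lemma}

\begin{proof}
If $|y|=|z|$ and $(x-z,y)\in\operatorname{supp}F$, then $|x|\le|x-z|+|y|\le2R$. This proves
the first assertion. As $\cos(t|D|)$ has norm at most one in $L^2$, formula \eqref{wave} and
Cauchy's inequality give
\begin{equation}\label{time}
\norm{LF}^2\le R\int_0^\infty\norm{A_tF}^2\dd t.
\end{equation}
Let $\widetilde F(x,\eta)$ be the Fourier transform of $F$ in $y$. In polar coordinates,
$$
A_tF(x)=(2\pi)^{-n}\int_0^\infty\sin(t\tau)\,\tau^{n-2}
\int_{\bS^{n-1}}\widetilde F(x,\tau\omega)\dd\omega\dd\tau.
$$
By Parseval's formula for the sine transform and Cauchy's inequality in $\omega$,
$$
\int_0^\infty|A_tF(x)|^2\dd t
\lesssim\int_0^\infty\!\!\int_{\bS^{n-1}}\tau^{2n-4}|\widetilde F(x,\tau\omega)|^2\dd\omega\dd\tau
=\int|\eta|^{2m}|\widetilde F(x,\eta)|^2\dd\eta.
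$$
We integrate this in $x$ and insert the result in \eqref{time}. Since $m$ is a nonnegative
integer, the lemma follows.
\end{proof}

To pass to weighted spaces we use the familiar Littlewood--Paley argument for summing pieces
supported in dyadic balls, here applied in the space variable.

\begin{proposition}\label{propL}
If $a>0$ and $b\ge0$, then
$$
\norm{LF}_{(a,b)}\lesssim\norm F_{(a+1/2,\,b+m)},\qquad F\in C_0^\infty(\RR^{2n}).
$$
\end{proposition}

\begin{proof}
The function $U=\jp{D_x}^bF$ belongs to $\Sch(\RR^{2n})$ and vanishes for large $|y|$, so
$\jp D^bLF=LU$ by \eqref{wave}. Take a standard dyadic partition of unity
$1=\sum_{j\ge0}\chi_j$ in $\RR^{2n}$. Thus $|X|\le2^j$ and $\jp X\simeq2^j$ in
$\operatorname{supp}\chi_j$, the supports have bounded overlap, and $\chi_j$ and each of its
derivatives are bounded uniformly in $j$.

Put $u_j=L(\chi_jU)$. Then $LU=\sum u_j$ pointwise, because $\sum\chi_jU$ converges to $U$ in
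$\Sch$. By Lemma~\ref{local} we have $\jp x\le2^{j+2}$ in $\operatorname{supp}u_j$. Since
$a>0$, it follows that
$$
|LU(x)|^2\le\Big(\sum_{2^{j+2}\ge\jp x}2^{-2aj}\Big)\sum_j2^{2aj}|u_j(x)|^2
\lesssim\jp x^{-2a}\sum_j2^{2aj}|u_j(x)|^2.
$$
Lemma~\ref{local} and Leibniz' formula now give
$$
\norm{LF}_{(a,b)}^2=\norm{LU}_{(a,0)}^2
\lesssim\sum_j\sum_{|\nu|=m}2^{(2a+1)j}\norm{D_y^\nu(\chi_jU)}^2
\lesssim\sum_{|\nu|\le m}\norm{D_y^\nu U}_{(a+1/2,0)}^2.
$$
Finally, $D_y^\nu U=p(D)\jp D^{b+m}F$ with $p(\Xi)=\eta^\nu\jp\xi^b\jp\Xi^{-b-m}$. This
function and all its derivatives are bounded when $|\nu|\le m$ and $b\ge0$, so \eqref{mult}
completes the proof.
\end{proof}

We come to the operator $P$. For nonzero $x,y\in\RR^n$ let $\sigma(x,y)$ denote the sine of the
angle $\theta\in[0,\pi]$ between $x$ and $y$. We also write $t_+=\max(t,0)$.

\begin{lemma}\label{weights}
Let $s\le a'+a''$ and $\alpha=(s-\min(a',a''))_+$. If $x$ and $y$ are linearly independent,
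then
$$
\jp X^s\lesssim\sigma(x,y)^{-\alpha}\jp{x+y}^{a'}\jp{x-y}^{a''}.
$$
\end{lemma}

\begin{proof}
Replacing $y$ by $-y$ and interchanging $a'$ and $a''$ if necessary, we may assume that
$\cos\theta\ge0$. We have $\jp{x\pm y}^2=\jp X^2\pm2|x||y|\cos\theta$ and $2|x||y|\le\jp X^2$.
Hence $\jp{x+y}\simeq\jp X$, and $q=\jp{x-y}/\jp X$ satisfies
$1\ge q^2\ge1-\cos\theta\ge\frac12\sin^2\theta$. Since $s-a'\le a''$ and $s-a'\le\alpha$, we get
\[
\jp{x+y}^{a'}\jp{x-y}^{a''}\gtrsim\jp X^{a'}\jp{x-y}^{s-a'}
=\jp X^sq^{s-a'}\ge\jp X^sq^\alpha\gtrsim\jp X^s(\sin\theta)^\alpha.\qedhere
\]
\end{proof}

The following proposition is the main step. Its prototype is the use of Cauchy's inequality on
spheres in \cite[Lemmas~3.6 and 3.7]{BM}, where only one kind of weight is present. The
rotation covariance of the short-time Fourier transform, which allows us to treat both kinds
together, is familiar from the time-frequency analysis of radial functions; see \cite{R}.

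\begin{proposition}\label{propP}
Let $s\le a'+a''$ and $r\le b'+b''$, and suppose that
$$
\alpha=(s-\min(a',a''))_+\quad\text{and}\quad\beta=(r-\min(b',b''))_+
$$
satisfy $\alpha+\beta<m+1$. If $f,g\in C_0^\infty(\RR^n)$ and $F(x,y)=f(x+y)g(x-y)$, then
$$
\norm{PF}_{(s,r)}\lesssim\norm f_{(a',b')}\norm g_{(a'',b'')}.
$$
\end{proposition}

\begin{proof}
Write $Z=(x,y,\xi,\eta)\in\RR^{4n}$. A frequency $\zeta'$ of $f$ and a frequency $\zeta''$ of
$g$ produce the frequency $(\zeta'+\zeta'',\zeta'-\zeta'')$ of $F$, and
$$
|\zeta'+\zeta''-\xi|^2+|\zeta'-\zeta''-\eta|^2
=2\Big|\zeta'-\frac{\xi+\eta}2\Big|^2+2\Big|\zeta''-\frac{\xi-\eta}2\Big|^2.
$$
Fourier's inversion formula for $f$ and $g$ therefore gives
$$
V_1F(Z)=V_2f\Big(x+y,\frac{\xi+\eta}2\Big)\,V_2g\Big(x-y,\frac{\xi-\eta}2\Big).
$$
By a linear change of variables and Lemma~\ref{phase}, the function
$$
G(Z)=\jp{x+y}^{a'}\jp{\xi+\eta}^{b'}\jp{x-y}^{a''}\jp{\xi-\eta}^{b''}|V_1F(Z)|
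$$
satisfies $\norm G\lesssim\norm f_{(a',b')}\norm g_{(a'',b'')}$. Set
$$
w(Z)=\jp X^s\jp\Xi^r,\qquad K(Z)=\sigma(x,y)^{-\alpha}\sigma(\xi,\eta)^{-\beta}.
$$
Lemma~\ref{weights}, applied to $X$ and to $\Xi$, shows that
\begin{equation}\label{point}
w\,|V_1F|\lesssim KG\quad\text{almost everywhere.}
\end{equation}

Let $SO(n)$ act on $\RR^{4n}$ by $\rho Z=(x,\rho y,\xi,\rho\eta)$. This action preserves $w$
and Lebesgue measure. Since $\phi_1$ is radial, it follows from \eqref{V} that
\begin{equation}\label{cov}
V_1PF(Z)=\int V_1F(\rho Z)\dd\rho.
\end{equation}
Estimating both sines from below by the smaller one, we see that
$$
K(Z)^2\le\sigma(x,y)^{-2(\alpha+\beta)}+\sigma(\xi,\eta)^{-2(\alpha+\beta)}.
$$
If $x,y,\xi,\eta\ne0$, then each of $\rho y$ and $\rho\eta$ is uniformly distributed on a
sphere, and so
\begin{equation}\label{angle}
\int K(\rho Z)^2\dd\rho\lesssim\int_0^\pi(\sin\theta)^{n-2-2(\alpha+\beta)}\dd\theta.
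\end{equation}
The last integral is finite because $2(\alpha+\beta)<2m+2=n-1$. Combining
\eqref{point}--\eqref{angle} with Cauchy's inequality, we find for almost every $Z$ that
$$
w(Z)^2|V_1PF(Z)|^2\lesssim\Big(\int K(\rho Z)G(\rho Z)\dd\rho\Big)^2
\lesssim\int G(\rho Z)^2\dd\rho.
$$
Integration in $Z$ and Lemma~\ref{phase} give $\norm{PF}_{(s,r)}\lesssim\norm G$, which proves
the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $s=a+1/2$ and $r=b+m$. The conditions \eqref{cond} say that $a>0$, $b\ge0$,
$s\le a'+a''$, $r\le b'+b''$, and that the numbers $s-\min(a',a'')$ and $r-\min(b',b'')$, as
well as their sum, are less than $m+1$. The sum of their positive parts is then less than
$m+1$ too. By \eqref{LP} and Propositions~\ref{propL} and~\ref{propP},
$$
\norm{B_2(f,g)}_{(a,b)}=4\norm{LPF}_{(a,b)}\lesssim\norm{PF}_{(s,r)}
\lesssim\norm f_{(a',b')}\norm g_{(a'',b'')}
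$$
for $f,g\in C_0^\infty(\RR^n)$. The theorem follows, since $C_0^\infty(\RR^n)$ is dense in
$H_{(a',b')}(\RR^n)$ and in $H_{(a'',b'')}(\RR^n)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BM}
I.~Belti\c t\u a and A.~Melin,
\emph{Analysis of the quadratic term in the backscattering transformation},
Math. Scand. \textbf{105} (2009), 218--234. Statements are numbered as in arXiv:0801.2230.

\bibitem{BMloc}
I.~Belti\c t\u a and A.~Melin,
\emph{Local smoothing for the backscattering transform},
Comm. Partial Differential Equations \textbf{34} (2009), 233--256; arXiv:0712.3865.

\bibitem{G}
K.~Gr\"ochenig,
\emph{Foundations of Time-Frequency Analysis},
Birkh\"auser, Boston, 2001.

\bibitem{H}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators III},
Springer, Berlin, 1985.

\bibitem{M}
A.~Melin,
\emph{Some transforms in potential scattering in odd dimension},
Inverse Problems and Spectral Theory, Contemp. Math. \textbf{348},
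Amer. Math. Soc., Providence, RI, 2004, 103--134.

\bibitem{Me1}
C.~J.~Mero\~no,
\emph{Recovery of the singularities of a potential from backscattering data in general
dimension}, arXiv:1709.00748.

\bibitem{Me2}
C.~J.~Mero\~no,
\emph{Optimal estimates for the double dispersion operator in backscattering},
arXiv:1807.08961.

\bibitem{R}
H.~Rauhut,
\emph{Radial time-frequency analysis and embeddings of radial modulation spaces},
arXiv:math/0502217.

\end{thebibliography}

\end{document}
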